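\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\st}[2]{\medskip\noindent{\bf #1.} {\sl #2}\medskip}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{$\Box$\medskip}

\begin{document}

\title{On the touching bands of the Hofstadter model on the honeycomb and triangular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For Harper's operator
\begin{equation}
(H_\square\psi)_{m,n}=\psi_{m+1,n}+\psi_{m-1,n}+e^{2\pi i\alpha m}\psi_{m,n+1}+e^{-2\pi i\alpha m}\psi_{m,n-1},
\end{equation}
which describes an electron on the square lattice with magnetic flux $\alpha$ per cell, it is known exactly which gaps are open when $\alpha=p/N$ is a reduced fraction. There are $N$ bands, and they do not overlap, cf. J.~Bellissard and B.~Simon \cite{BS}. By a theorem of P.~van Mouche \cite{vM} and of M.-D.~Choi, G.A.~Elliott and N.~Yui \cite{CEY} they are disjoint, except that the two middle bands touch when $N$ is even.

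The corresponding operator on the honeycomb lattice is the tight-binding model of graphene in a magnetic field, see R.~Rammal \cite{Ra}. It has $2N$ bands. B.~Helffer, P.~Kerdelhu\'e and J.~Royo-Letelier \cite{HKR} proved that these do not overlap and that the two middle ones touch at energy zero. They also exhibited further closed gaps, at flux $1/2$ on the honeycomb lattice and at flux $1/6$ on the triangular lattice, and noted that no other had been observed for the triangular lattice. S.~Becker, R.~Han and S.~Jitomirskaya \cite{BHJ} discuss the honeycomb fluxes $1/2$ and $1/3$. To our knowledge it has remained open which bands touch for general $p/N$.

We settle this question for the honeycomb lattice. For every rational flux with $N\neq2$ the only touching is the one at energy zero, so that the spectrum has exactly $2N-1$ components (Theorem 4.7). For the triangular lattice we prove that all gaps are open unless $6$ divides $N$, and that at most one gap is ever closed (Theorem 3.6).

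Section 2 reduces the problem to the multiple eigenvalues of a periodic Jacobi matrix at two kinds of quasi-momenta. In section 3 we exclude most of these by reduction modulo $2$ and $3$, and we prove with the help of a hyperelliptic curve that at most one can remain. This uniqueness places the exceptional eigenvalue in a cyclotomic field. In section 4 we show that it does not exist for the honeycomb lattice with $N\neq 2$.

The theorem for the square lattice holds for all non-zero values of the two hopping amplitudes. Nothing similar can be expected here, because the Chern numbers computed by A.~Agazzi, J.-P.~Eckmann and G.M.~Graf \cite{AEG} show that gaps close when the honeycomb model is deformed into the square one. Our argument is therefore arithmetic and uses the equality of the amplitudes. For the triangular lattice it is incomplete: when $6\mid N$ and $N\geq12$ we do not decide whether the one possible closed gap occurs.

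\section{The honeycomb and triangular Hofstadter models}

This section fixes the notation and recalls Chambers's formula \cite{Ch}. The Bloch reduction of the two models can be found in \cite{HKR}.

Let $N\geq2$, $\gcd(p,N)=1$, $\omega=e^{2\pi ip/N}$ and $\varepsilon=(-1)^{N-1}$. For non-zero $\mu$ and $v$ put $v_n=v\omega^n$. On the $N$-dimensional space of sequences with $\psi_{n+N}=\mu\psi_n$ define
\[
(U\psi)_n=\psi_{n+1},\qquad (V\psi)_n=v_n\psi_n ,
\]
so that $UV=\omega VU$. Both models are governed by the operator
\begin{equation}\label{h}
(h\psi)_n=(1+\gamma v_n)\psi_{n+1}+(v_n+v_n^{-1})\psi_n+(1+\gamma^{-1}v_{n-1}^{-1})\psi_{n-1}.
\end{equation}
For $|\mu|=|v|=|\gamma|=1$ it is the Hermitian operator $U+V+\gamma VU+(U+V+\gamma VU)^*$.

The {\em triangular model} is $h$ with $\gamma^2=\omega$. Changing the signs of $\gamma$, $U$ and $V$ changes the sign of $h$, so we may and do choose the root with $\gamma^N=\varepsilon$. The {\em honeycomb model} is
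\begin{equation}\label{hon}
H=\begin{pmatrix}0&A^*\\A&0\end{pmatrix},\qquad A=1+U+V^{-1}.
\end{equation}
Here $A^*A=h+3$ with $\gamma=1$, and the eigenvalues of $H$ are $\pm\sqrt{z+3}$, where $z$ runs through those of $h$. In each model the $j$-th {\em band} is the range of the $j$-th eigenvalue over $|\mu|=|v|=1$. The union of the bands is the spectrum of the operator on the infinite lattice.

In both cases $\delta=\varepsilon\gamma^N$ equals $\pm1$. We use the variables
\[
x=\delta\mu,\qquad y=\delta v^N .
\]
Products over a period are then
\begin{equation}\label{prod}
\prod_{n=0}^{N-1}(1+\gamma v_n)=1+y,\qquad \prod_{n=0}^{N-1}(1+\gamma^{-1}v_n^{-1})=1+y^{-1}.
\end{equation}
In particular, for the honeycomb model,
\begin{equation}\label{detA}
\det A=1+x+y^{-1}.
\end{equation}

Put $d(v)=(1+\gamma v)^2/(\gamma v)$ and
\begin{equation}\label{T}
T(v)=\begin{pmatrix}z-v-v^{-1}&-d(v/\omega)\\1&0\end{pmatrix},\qquad M(v)=T(v_{N-1})\cdots T(v_1)T(v_0).
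\end{equation}
If $y\neq-1$, rescale $\psi_n$ to $\varphi_n=\pi_n\psi_n$, where $\pi_{n+1}=(1+\gamma v_n)\pi_n$. The equation $h\psi=z\psi$ becomes $(\varphi_{n+1},\varphi_n)^t=T(v_n)(\varphi_n,\varphi_{n-1})^t$, and the multiplier $\mu$ becomes $\mu(1+y)$.

The trace of $M$ is invariant under $v\mapsto\omega v$. Its terms of extreme degree come from $\prod(-v_n^{\pm1})=-v^{\pm N}$. Hence
\begin{equation}\label{trM}
\tr M=P(z)-\delta(y+y^{-1}),\qquad \det M=(1+y)^2/y,
\end{equation}
where $P$ is monic of degree $N$ with coefficients in $\ZZ[\omega,\gamma]$. The determinant of the periodic Jacobi matrix $z-h$ is $\tr M-\mu(1+y)-\mu^{-1}(1+y^{-1})$. This gives Chambers's formula
\begin{equation}\label{cham}
\det(z-h)=P(z)-\delta\left(|1+x+y^{-1}|^2-3\right),\qquad |x|=|y|=1 .
\end{equation}
The following consequence is standard, cf. \cite[\S6]{HKR}.

\st{Lemma 2.1}{Two bands of $h$ have the point $z$ in common if and only if $z$ is a multiple eigenvalue of $h$ at $x=y=1$ or at a point with $1+x+y^{-1}=0$.}

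\pf By (\ref{cham}) the polynomial $P-\delta c$ has only real zeros for $-3\leq c\leq6$, and the $j$-th band is the range of its $j$-th zero. For $-3<c<6$ the zeros are simple, since a multiple zero would give non-real zeros for some nearby $c$. A common point $z$ of two bands is a multiple zero for $c=\delta P(z)$. So $c=6$ or $c=-3$, and these values correspond to the points stated. The converse is clear. \epf

\section{On the multiple eigenvalues at the band edges}

We first find two curves in the $(x,y)$-plane on which the cyclic matrix $h$ becomes tridiagonal. The computation is valid in any characteristic. The basis in part (ii) is of the kind used in the Bethe Ansatz for these models, cf. \cite{WZ}, \cite{FK}, \cite{KS}.

\st{Proposition 3.1}{Consider (\ref{h}) over a field in which $\omega$ has order $N$, with $\gamma=1$, or with $\gamma^2=\omega$ and $\gamma^N=\varepsilon$.

(i) If $1+y=0$, every eigenspace of $h$ has dimension one.

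(ii) If $1+x+y^{-1}=0$, the same is true, except possibly for the eigenvalue $-3$ when $\gamma=1$.}

\pf An eigenvector of a tridiagonal matrix with non-zero off-diagonal entries is determined by its first entry. In case (i) exactly one of the factors $1+\gamma v_n$ in (\ref{prod}) vanishes. Both entries linking $n$ and $n+1$ are then zero, and $h$ is such a matrix.

In case (ii) we have $1+y^{-1}=-x\neq0$, so no $\gamma+v_n^{-1}$ vanishes. Define $\phi_0=1$ and $\phi_{n+1}=-(\gamma+v_n^{-1})\phi_n$. By (\ref{prod}) this sequence has multiplier $(-\gamma)^N(1+y^{-1})=\delta x=\mu$. The sequences $e_j=(v_n^j\phi_n)_n$ with $0\leq j<N$ form a basis, and substitution in (\ref{h}) gives
\[
he_j=(1-\gamma^2\omega^j)e_{j+1}-(2\gamma\omega^j+\gamma^{-1}\omega^{-j})e_j+(1-\omega^j)e_{j-1}.
\]
If $\gamma^2=\omega$, the coefficients of $e_{-1}$ and $e_N$ vanish and the other off-diagonal coefficients do not. If $\gamma=1$, then $he_0=-3e_0$ and $e_N=v^Ne_0$. On the quotient by $e_0$ the matrix is tridiagonal with non-zero off-diagonal entries, and an eigenspace for $z\neq-3$ injects into this quotient. \epf

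\st{Corollary 3.2}{In both models the eigenvalues of $h$ are simple when $|x|=|y|=1$ and $1+x+y^{-1}=0$.}

\pf Since $h$ is Hermitian, only the eigenvalue $-3$ of the honeycomb model remains. Its eigenspace is $\ker A$, on which $\psi_n$ determines $\psi_{n+1}$. \epf

It remains to study the point $x=y=1$. It lies on the first curve in characteristic $2$ and on the second in characteristic $3$.

\st{Corollary 3.3}{Let $z$ be a multiple eigenvalue of $h$ at $x=y=1$. Then $N$ is even. If moreover $3\nmid N$, then $\gamma=1$ and $z+3$ lies in every prime ideal above $3$.}

\pf Take a number field containing $v$, $\omega$, $\gamma$ and $z$. The entries of $z-h$ are integers of this field, and all its minors of order $N-1$ vanish. They also vanish modulo any prime ideal $\mathfrak p$. If $N\notin\mathfrak p$, then $\omega$ has order $N$ modulo $\mathfrak p$. For odd $N$ take $\mathfrak p$ above $2$; then $1+y=2\in\mathfrak p$, contrary to Proposition 3.1(i). For $3\nmid N$ take any $\mathfrak p$ above $3$; then $1+x+y^{-1}=3\in\mathfrak p$, and Proposition 3.1(ii) applies. \epf

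Our next aim is that $h$ has at most one multiple eigenvalue at $x=y=1$. We describe Floquet solutions by divisors on a spectral curve, following P.~van Moerbeke and D.~Mumford \cite{vMM}, see also \cite[Chapter IIIa]{Mu}. The curve is taken in the variable $v$ at fixed $z$, and it turns out to be the same for all the $z$ in question.

Let $X$ be the compact Riemann surface of
\[
\eta^2=R(v),\qquad R(v)=y^2-14y+1,\quad y=\delta v^N .
\]
The polynomial $R$ has $2N$ simple zeros. The automorphism $\sigma(v,\eta)=(\omega v,\eta)$ fixes the four points above $v=0$ and $v=\infty$. It generates a group of order $N$ which acts freely on the complement $X_0$ of these points. The quotient $X/\langle\sigma\rangle$ is a smooth conic, so it has genus zero. Put
\[
\Lambda=\frac{\delta}{2}\left(6-y-y^{-1}+\frac{y-1}{y}\,\eta\right).
\]

\st{Lemma 3.4}{Let $z$ be a multiple eigenvalue of $h$ at $x=y=1$. There is a meromorphic function $r\neq0$ on $X$ with
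\begin{equation}\label{ric}
r\circ\sigma=z-v-v^{-1}-\frac{d(v/\omega)}{r},\qquad \prod_{j=0}^{N-1}r\circ\sigma^j=\Lambda .
\end{equation}
Its divisor of poles $D$ on $X_0$ has the following properties.

(a) $D$ has degree $N-2$ and contains no complete fibre of $v$. There is a polynomial $C(v)$ of degree $N-2$ whose divisor of zeros on $X$ contains $D$.

(b) For $Q\in X_0$ the number $e(Q)=\ord_Qr+D(Q)-D(\sigma Q)$ does not depend on $z$.

(c) At each of the four fixed points of $\sigma$ the leading term of $r$ does not depend on $z$.}

\pf By (\ref{cham}), $P(z)=6\delta$, and $z$ is a multiple eigenvalue for $\mu=\delta$ and every $v$ with $y=1$. For these $v$ all solutions of the recurrence have multiplier $\mu$, so $M(v)=2\delta I$. As $y-1$ has simple zeros in $v$, the matrix
\[
J(v)=\frac{y}{y-1}\left(2\delta M(v)-(6-y-y^{-1})I\right)
\]
has Laurent polynomial entries. By (\ref{trM}) its trace is zero and
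\[
J^2=\frac{(y^2-6y+1)^2-4y(1+y)^2}{(y-1)^2}\,I=R(v)\,I .
\]
The entry $M_{21}$ has non-zero terms of the extreme degrees $\pm(N-1)$, coming from $\prod_{n=0}^{N-2}(-v_n^{\pm1})$. Therefore
\[
J=\begin{pmatrix}a&b\\vC&-a\end{pmatrix},\qquad a^2+vbC=R,
\]
where $C$ is a polynomial of degree $N-2$ with $C(0)\neq0$. Define
\[
r=\frac{\eta+a}{vC}=\frac{b}{\eta-a}.
\]
Then $(r,1)^t$ is an eigenvector of $J$ for $\eta$, and hence of $M$ for $\Lambda$. Since $M(\omega v)T(v)=T(v)M(v)$ and $\Lambda\circ\sigma=\Lambda$, we get
\[
T(v)(r,1)^t=r\,(r\circ\sigma,1)^t .
\]
The first component is the first equation in (\ref{ric}), and $N$-fold iteration gives the second.

(a) On $X_0$ the poles of $r$ lie above the zeros of $C$. Let $w$ be a zero of multiplicity $m$. If $R(w)\neq0$, then $a(w)^2=R(w)\neq0$. So $r$ has a pole of order $m$ at the point with $\eta=a(w)$, and it is regular at the other point above $w$. If $R(w)=0$, then $a(w)=0$, and $vbC=R-a^2$ forces $m=1$. At this branch point $\eta+a$ has order $1$ and $C$ has order $2$, so $r$ has a simple pole. This proves (a).

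(b) Let $k=\ord_Qr$. By (\ref{ric}), $D(\sigma Q)=\max(0,k-\ord_Qd(v/\omega))$. Hence $e(Q)=0$ unless $v(Q)=-\omega/\gamma$. An orbit of $\sigma$ contains at most one point with this value of $v$. The sum of $e$ over the orbit of $Q$ equals $\ord_Q\Lambda$, again by (\ref{ric}). So $e(Q)=\ord_Q\Lambda$ at the exceptional points.

(c) At a fixed point $Q$ the order $k=\ord_Qr=N^{-1}\ord_Q\Lambda$ is independent of $z$. Both $v+v^{-1}$ and $d(v/\omega)$ have a simple pole at $Q$. The first equation in (\ref{ric}) thus excludes $k>0$. If $k<0$, it shows that $r\circ\sigma$ has the same leading term as $-(v+v^{-1})$. If $k=0$, the two poles must cancel, so $r(Q)$ is the value of $-d(v/\omega)/(v+v^{-1})$ at $Q$. \epf

\st{Theorem 3.5}{In both models $h$ has at most one multiple eigenvalue at $x=y=1$.}

\pf Let $z,z'$ be multiple eigenvalues, with data $r,D,C$ and $r',D',C'$ from Lemma 3.4. By (\ref{ric}) the function $r/r'$ has norm $1$ with respect to $\langle\sigma\rangle$. Hilbert's Theorem 90 gives a meromorphic $g\neq0$ with
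\[
\frac{r}{r'}=\frac{g\circ\sigma}{g}.
\]
Consider the divisor $\Delta=\dv g-D+D'$, which has degree zero by (a). By (b) we have $\Delta(\sigma Q)=\Delta(Q)$ on $X_0$. At a fixed point $Q$ the left hand side above equals $1$ by (c), and the right hand side equals $\omega^{\pm\ord_Qg}$. Hence $N$ divides $\Delta(Q)$. It follows that $\Delta$ is the pull-back of a divisor of degree zero on $X/\langle\sigma\rangle$, and such a divisor is principal. After dividing $g$ by a $\sigma$-invariant function we may assume
\[
\dv g=D-D' .
\]
Now $C'g$ is regular on the smooth affine curve $\eta^2=R(v)$. So $C'g=F_0(v)+F_1(v)\eta$ with polynomials $F_0,F_1$. It is $O(v^{N-2})$ at both points at infinity, whereas $\eta\sim\pm v^N$. Therefore $F_1=0$, and $g$ is a rational function of $v$. Its divisor of poles consists of complete fibres and is contained in $D'$, so it is zero by (a). Thus $g$ is constant, $r=r'$, and (\ref{ric}) gives $z=z'$. \epf

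For the triangular lattice we can now collect the results.

\st{Theorem 3.6}{The $N$ bands of the triangular model with flux $p/N$ are pairwise disjoint if $6\nmid N$. If $6\mid N$, at most one pair of bands touches.}

\pf Combine Lemma 2.1, Corollaries 3.2 and 3.3, and Theorem 3.5. \epf

The exception is needed. At flux $1/6$ we have $P(z)-6=z^6-18z^4-12\sqrt3z^3+45z^2+36\sqrt3z$, with a double zero at $-\sqrt3$, cf. \cite[\S6]{HKR}.

\section{On the honeycomb model with even denominator}

In this section $\gamma=1$ and $N$ is even. Except in Theorem 4.7 we work at $x=y=1$, which means $\mu=v^N=-1$. The eigenvalues $\lambda=z+3$ of $A^*A$ are algebraic integers in $(0,9]$, and by (\ref{detA}) their product is $9$.

\st{Lemma 4.1}{A multiple eigenvalue $\lambda$ of $A^*A$ lies in $\ZZ[\omega]$. For $\gcd(k,N)=1$ its image under $\omega\mapsto\omega^k$ is a multiple eigenvalue for the flux $kp/N$.}

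\pf The characteristic polynomial $P(\lambda-3)+6$ has coefficients in $\ZZ[\omega]$. By Theorem 3.5 it has only one multiple zero, which is therefore fixed by every automorphism over $\QQ(\omega)$. By (\ref{T}) and (\ref{trM}) the map $\omega\mapsto\omega^k$ carries the polynomial for $p/N$ to the one for $kp/N$. \epf

So if one flux with denominator $N$ has a multiple eigenvalue, then all of them do, and we are free to choose $p$.

\subsection{Denominators divisible by three}

The rotation of the lattice by $2\pi/3$ acts through a Fourier matrix multiplied by a diagonal matrix, cf. \cite[\S2]{HKR}. We show that it has no invariant plane defined over $\QQ(e^{\pi i/N})$.

\st{Proposition 4.2}{If $6\mid N$, then $A^*A$ has simple eigenvalues.}

\pf We may take $p=1$. Put $s=e^{\pi i/N}$ and $F=\QQ(s)$, and choose $v=s$, so that $v_n=s^{2n+1}$. Define
\[
(S\psi)_m=\sum_{n=0}^{N-1}S_{m,n}\psi_n,\qquad S_{m,n}=s^{(2n+1)m+n(n+1)} .
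\]
The kernel changes sign when $m$ or $n$ is increased by $N$, so $S$ acts on our space of antiperiodic sequences. It is defined over $F$, and it is invertible, being a Vandermonde matrix times a diagonal matrix.

The identities $S_{m+1,n}=v_nS_{m,n}$ and $v_mS_{m+1,n-1}=S_{m,n}$ say that $US=SV$ and $VUSU=S$. Hence conjugation by $S$ acts cyclically as
\[
V\mapsto U\mapsto (VU)^{-1}\mapsto V .
\]
Consequently $S$ commutes with $h$. Also $S^3$ commutes with $U$ and $V$, so $S^3=cI$ with $c\in F^*$, and
\[
(SU^{-1})^3=VU\cdot V^{-1}\cdot U^{-1}\cdot S^3=\omega^{-1}c\,I .
\]
With the even number $L=N/3$ we have
\[
\tr(SU^{-1})=\sum_{n=0}^{N-1}S_{n,n+1}=s^{-1}\sum_{n=0}^{N-1}s^{3(n+1)^2}=3s^{-1}\sum_{n=0}^{L-1}e^{\pi in^2/L}.
\]
The last Gauss sum has modulus $\sqrt L$, so the trace is not zero. If $t^3-c/\omega$ were irreducible over $F$, the characteristic polynomial of $SU^{-1}$ would be a power of it, and the trace would vanish. Thus $c/\omega$ is a cube in $F$.

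Suppose that $\lambda$ is a multiple eigenvalue. Its eigenspace $W$ has dimension two, because the recurrence (\ref{h}) has order two. By Lemma 4.1 it is defined over $F$, and it is invariant under $S$. Then $\det(S|_W)^3=c^2$, so $c$ is a cube in $F$. Hence $\omega$ is a cube in $F$. But $3\mid N$ implies that each cube root of $\omega$ has order $3N$, while the roots of unity in $F$ have order dividing $2N$. \epf

\subsection{Denominators prime to three}

Here arithmetic leaves three candidates for $\lambda$, which we exclude by two inequalities. Write $\tau=(1+\sqrt5)/2$.

\st{Lemma 4.3}{If $3\nmid N$, a multiple eigenvalue of $A^*A$ equals $3$, $3\tau^2$ or $3\tau^{-2}$.}

\pf The prime $3$ is unramified in $\QQ(\omega)$. So Lemma 4.1 and Corollary 3.3 give $\lambda=3u$ with $u\in\ZZ[\omega]$. The product of all eigenvalues is $9$, so $\lambda^2$ divides $9$ and $u$ is a unit.

By Lemma 4.1 all conjugates of $u-2$ lie in $(-2,1]$. Kronecker's theorem \cite{Kr} states that an algebraic integer with all conjugates in $[-2,2]$ is conjugate to $2\cos(2\pi/m)$ for some integer $m\geq1$. Here $3\leq m\leq6$, so $u$ is one of $1$, $2$, $\tau^{\pm2}$, $3$. Only $1$ and $\tau^{\pm2}$ are units. \epf

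The first inequality is a discrete version of the monotonicity argument of Sonin and P\'olya, cf. \cite[\S7.31]{Sz}.

\st{Lemma 4.4}{If $p=1$ and $N\geq4$, every eigenvalue $\lambda\geq3$ of $A^*A$ is simple.}

\pf Suppose that $\lambda=E^2$ is multiple, with $E\geq\sqrt3$. Then every solution $\psi$ of $A^*A\psi=E^2\psi$ on $\ZZ$ is antiperiodic. Choose $v=e^{-\pi i/N}$ and put
\[
b_n=|1+v_n|=2\left|\cos\frac{(2n-1)\pi}{2N}\right| .
\]
Let $\theta_0=1$ and $\theta_{n+1}=\theta_n(1+v_n)/b_n$. This sequence is $N$-periodic by (\ref{prod}). The substitution $a_n=\theta_n\psi_n$, $Ec_n=\theta_{n+1}(A\psi)_n$ turns the equation into
\begin{equation}\label{chain}
Ea_n=b_nc_n+c_{n-1},\qquad Ec_n=b_na_n+a_{n+1}.
\end{equation}
All solutions of this real system are antiperiodic. Put $\xi_n=c_n+a_{n+1}$ and $\zeta_n=c_n-a_{n+1}$. The linear map $(\xi_{n-1},\zeta_{n-1})\mapsto(\xi_n,\zeta_n)$ has determinant $1$.

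Since $b_{1-n}=b_n$, the reflection $a_n\leftrightarrow c_{1-n}$ preserves (\ref{chain}). The solutions with $(\xi_0,\zeta_0)=(1,0)$ and $(0,1)$ therefore satisfy $a_n=c_{1-n}$ and $a_n=-c_{1-n}$ respectively. Let $m=N/2$. By antiperiodicity their values $(\xi_m,\zeta_m)$ have the form
\begin{equation}\label{ends}
(0,\kappa)\quad\mbox{and}\quad(\kappa',0),\qquad\mbox{with }|\kappa\kappa'|=1 .
\end{equation}

Define
\[
k(t)=\frac{t-(E-1)^2}{(E+1)^2-t},\qquad k_n=k(b_n^2).
\]
From (\ref{chain}) we have
\[
\begin{array}{ll}
\xi_{n-1}=(E+1)a_n-b_nc_n,\quad&\zeta_{n-1}=(E-1)a_n-b_nc_n,\\[1ex]
\xi_n=(E+1)c_n-b_na_n,&\zeta_n=-(E-1)c_n+b_na_n .
\end{array}
\]
The form $k_n\xi_{n-1}^2+\zeta_{n-1}^2$ is symmetric in $a_n$ and $c_n$, since both squares have coefficient $4Eb_n^2/((E+1)^2-b_n^2)$. Hence it equals $k_n\xi_n^2+\zeta_n^2$.

On $[0,4]$ we have $k'(t)=4E/((E+1)^2-t)^2>0$, and $b_1>\dots>b_m$. So $k_1>\dots>k_m$, and for each real solution
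\begin{equation}\label{sonin}
k_1\xi_0^2+\zeta_0^2\ \geq\ k_m\xi_m^2+\zeta_m^2+(k_{m-1}-k_m)\,\xi_{m-1}^2 .
\end{equation}

Put $t=b_m^2=4\sin^2(\pi/2N)\leq2-\sqrt2<0.6$. Then $b_{m-1}=b_m(3-t)$, and so $b_{m-1}^2-t=t(2-t)(4-t)\geq4.76\,t$. As $k'$ is increasing and $E\geq\sqrt3$,
\[
k_{m-1}-k_m\geq\frac{32\,t}{((E+1)^2-t)^2}.
\]
One backward step in (\ref{chain}) gives
\[
\xi_{m-1}=\frac{(E^2-1-t)\,\xi_m+((E+1)^2-t)\,\zeta_m}{2b_m}.
\]
For the first solution in (\ref{ends}), inequality (\ref{sonin}) now yields $k_1\geq9\kappa^2$.

For the second solution let $\rho=(E-1)/(E+1)\geq2-\sqrt3$. We have $k_m\geq k(0)=-\rho^2$ and $(E^2-1-t)/((E+1)^2-t)\geq0.7\rho$. Thus (\ref{sonin}) yields
\[
1\geq\kappa'^2\left(-\rho^2+8\cdot0.49\,\rho^2\right)=2.92\,\rho^2\kappa'^2>\kappa'^2/5 .
\]
Together with (\ref{ends}) these estimates give $k_1>9/5$. However,
\[
k_1\leq k(4)=\frac{3+2E-E^2}{E^2+2E-3}\leq1
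\]
for $E\geq\sqrt3$, a contradiction. \epf

The second inequality concerns fluxes near $1/2$.

\st{Lemma 4.5}{If $N\geq4$ and $3/10\leq p/N\leq7/10$, all eigenvalues of $A^*A$ are smaller than $3\tau^2$.}

\pf Let $b_n=|1+v_n|$. We use
\[
|(A\psi)_n|^2\leq(b_n|\psi_n|+|\psi_{n+1}|)^2\leq(b_n^2+\tau)|\psi_n|^2+(1+\tau^{-1}b_n^2)|\psi_{n+1}|^2 .
\]
Sum over a period and insert $b_n^2=2+2\operatorname{Re}v_n$. With $\beta=1+(\tau\omega)^{-1}$ and $5+\tau+2\tau^{-1}=3\tau^2$ this gives
\[
\|A\psi\|^2\leq\sum_{n=0}^{N-1}\left(3\tau^2-2+2\operatorname{Re}(\beta v_n)\right)|\psi_n|^2 .
\]
The hypothesis implies $\cos(2\pi p/N)\leq\cos(3\pi/5)=-1/(2\tau)$, so $|\beta|\leq1$. Every coefficient is therefore at most $3\tau^2$, with equality for at most one $n$. The off-diagonal entries in (\ref{h}) are non-zero, so an eigenvector has at least two non-zero entries in a period. The inequality is thus strict. \epf

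\st{Proposition 4.6}{If $N\geq4$ and $3\nmid N$, then $A^*A$ has simple eigenvalues.}

\pf Otherwise Lemma 4.1 gives a multiple eigenvalue $\lambda_p$ for every $p$ prime to $N$, and $\lambda_p$ is the image of $\lambda_1$ under $e^{2\pi i/N}\mapsto e^{2\pi ip/N}$. Lemmas 4.3 and 4.4 force $\lambda_1=3\tau^{-2}$. Then $\sqrt5\in\QQ(\omega)$, so $10\mid N$, and $\lambda_p=3\tau^2$ whenever $p\equiv\pm2\pmod 5$.

Take $p=N/2+2$ if $N\equiv2\pmod4$, and $p=N/2+3$ if $4\mid N$. In both cases $p$ is prime to $N$, $p\equiv\pm2\pmod5$ and $1/2<p/N\leq7/10$. This contradicts Lemma 4.5. \epf

\subsection{The spectrum}

We can now describe the touching bands at every rational flux.

\st{Theorem 4.7}{Let $\gcd(p,N)=1$, $N\geq1$ and $N\neq2$. The $2N$ bands of the honeycomb model with flux $p/N$ are pairwise disjoint, except that the two middle bands meet at energy $0$. The spectrum thus consists of exactly $2N-1$ disjoint closed intervals. For $N=2$ the four bands meet at $0$ and $\pm\sqrt3$, and the spectrum is $[-\sqrt6,\sqrt6]$.}

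\pf For $N=1$ the bands are $[-3,0]$ and $[0,3]$. For $N=2$, (\ref{detA}) and $\tr A^*A=6$ show that the eigenvalues of $A^*A$ are $3\pm(9-|1+x+y^{-1}|^2)^{1/2}$, which gives the stated bands.

Let $N\geq3$. The eigenvalues of $A^*A$ are simple at the points with $1+x+y^{-1}=0$ by Corollary 3.2. At $x=y=1$ they are simple by Corollary 3.3 for odd $N$, and by Propositions 4.2 and 4.6 for even $N$. By Lemma 2.1 the $N$ bands of $A^*A$ are disjoint, and by (\ref{detA}) the lowest one starts at $0$. The bands of $H$ are their images under $\lambda\mapsto\pm\sqrt\lambda$. \epf

\end{document}
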